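\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\psip}{\psi^{+}}
\newcommand{\psim}{\psi^{-}}
\newcommand{\W}{\wedge}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\vol}{vol}
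\DeclareMathOperator{\im}{im}

\title{Asymptotically special solutions to the Type IIA flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Type IIA flow; symplectic half-flat SU(3)-structure; locally homogeneous space;
Hermitian Ricci tensor}

\begin{document}

\begin{abstract}
We determine the forward behaviour of the source-free Type IIA flow for every compact locally
homogeneous initial datum. Either the solution converges exponentially to a flat structure, or
it is asymptotic to one of four types of special solutions described by Raffero, with the same
rate of growth or blow-up. We also remove the homogeneity assumption from Raffero's explicit
formula, we find exactly when the formula holds, and we show that it can fail for special
initial data. Finally, we construct compact special symplectic half-flat manifolds that are not
locally homogeneous, answering a question of Raffero.
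\end{abstract}
\maketitle

\section{Introduction}

A \emph{Type IIA geometry} on a 6-manifold $M$ consists of a symplectic form $\omega$ and a
closed, primitive, positive 3-form $\f$. These data determine an almost K\"ahler structure
$(\omega,J,g)$. Motivated by the equations of the Type IIA string, Fei, Phong, Picard and Zhang
\cite{FPPZ} proposed to keep $\omega$ fixed and to deform $\f$ by the \emph{source-free Type IIA
flow}
\begin{equation}\label{flow}
\partial_t\f=dJd^*\big(|\f|^2\f\big),\qquad \f(0)=\f_0 .
\end{equation}
They proved short-time existence and uniqueness when $M$ is compact.

If $|\f|$ is constant, then $\omega$ and $\psip=2\f/|\f|$ form a \emph{symplectic half-flat}
(SHF) $\SU(3)$-structure. Its torsion is the 2-form $\sigma=d^*\psip$, often denoted by $w_2^-$,
and the Nijenhuis tensor satisfies $|N_J|^2=\frac12|\sigma|^2$. Raffero \cite{Raf} calls the
structure \emph{special} if $\sigma$ is non-vanishing and, for some constant $c$,
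\begin{equation}\label{special}
\Delta\sigma=c\,\sigma,\qquad \sigma\W d\sigma=0,\qquad |d\sigma|^2=c\,|\sigma|^2 .
\end{equation}
His main result \cite[Thm.~6.4]{Raf} states that the flow starting at $\f_0$ is solved by
\begin{equation}\label{raffero}
\f(t)=\f_0+s(t)\,\Delta\f_0,\qquad \dot s=|\f_0|^2(1+cs)^{k-1},\quad s(0)=0,\qquad
k=\frac{|\sigma|^2}{c}.
\end{equation}
It has three hypotheses: $\f_0$ is locally homogeneous, it is special, and the imaginary part of
the complex volume form has a prescribed expression along the line $\f_0+s\Delta\f_0$. He verifies
them on a list of examples, in which $k$ takes the values $1,2,3,4$. Beyond these, the locally
homogeneous flow was analysed on one nilpotent and one solvable symplectic Lie algebra in
\cite[Sect.~9.3.2]{FPPZ}. Fei \cite{Fei2} studied the same two algebras with more general initial
data, including the limits of the rescaled solutions, and left the other cases open.

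In this paper, we examine each of the three hypotheses. In Section \ref{SpecialSect} we show that
the first one is unnecessary and that the third one is sharp. For a special Type IIA geometry on any
connected manifold, \eqref{raffero} solves the flow if and only if $k\in\{1,2,3,4\}$ and
$d\sigma/c$ is the sum of $k$ of the four monomials of $\psip$ in an adapted frame (Theorem
\ref{SharpThm}). We then say that $d\sigma/c$ has \emph{type $k$}. This condition is not automatic:
on a compact solvmanifold there is a special structure whose flow leaves the line
$\f_0+s\Delta\f_0$ at once (Proposition \ref{counter}).

Our main result, Theorem \ref{MainThm}, shows that the second and third hypotheses can
nevertheless both be dropped, because the flow produces them in the limit. To \emph{every} compact
locally homogeneous Type IIA geometry we attach an integer $k\in\{0,1,2,3,4\}$. If $k=0$, the
solution converges exponentially to a flat structure. If $k\geq1$, then, as $t$ tends to the maximal
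time $t_*$, the equations \eqref{special} hold to leading order with $c=|\sigma|^2/k$, the form
$d\sigma/c$ approaches type $k$, and
\begin{equation}\label{rates}
|\f|^4\sim
\begin{cases}
C\,t, & k=1,\quad t_*=\infty,\\
C\,e^{\kappa t}, & k=2,\quad t_*=\infty,\\
C\,(t_*-t)^{-3}, & k=3,\quad t_*<\infty,\\
C\,(t_*-t)^{-2}, & k=4,\quad t_*<\infty,
\end{cases}
\qquad\qquad |\sigma|^2\sim C'\,|\f|^{2-8/k},
\end{equation}
for some positive constants $C,C',\kappa$. These are the rates of \eqref{raffero}. Moreover,
$|\f|^{-4/k}\f$ converges to a non-zero exact form. The theorem also holds on homogeneous spaces
of unimodular groups. We do not treat non-unimodular groups, which have no lattices.

The proof uses no classification of Lie algebras. We write \eqref{flow} as the gradient flow of a
quartic polynomial for an indefinite scalar product, and we show in Section \ref{LemmaSect} that each
trajectory stays in a Euclidean subspace. There it can be compared with a semi-algebraic curve, in
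the spirit of \cite{KMP}. The integrality of $k$ comes from the curvature estimate of B\"ohm,
Lafuente and Simon \cite{BLS}.

In \cite[Sect.~4]{Raf} it is left open whether special structures must be locally homogeneous. In
Theorem \ref{CompactThm} we construct compact counterexamples, which have Hermitian Ricci tensor.
They give self-similar solutions to \eqref{flow} that become singular in finite time.

\section{Positive 3-forms and Type IIA geometry}\label{Prelim}

The standard facts recalled in this section can be found in \cite{BeVe,Fei1,Hit,Raf}.

\subsection{Positive 3-forms}
Let $(V,\omega)$ be a six-dimensional symplectic vector space and let $\vol=\omega^3/6$. We write a
primitive positive 3-form as $\f=f\psip$, with $f=|\f|/2$, and we put $\psim=*\psip$. There are
orthonormal bases, called \emph{adapted}, in which $\omega=e^{12}+e^{34}+e^{56}$ and
\[
\psip=\rho_1+\rho_2+\rho_3+\rho_4,\qquad
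\rho_1=e^{135},\quad\rho_2=-e^{146},\quad\rho_3=-e^{236},\quad\rho_4=-e^{245}.
\]
The maps $Q(\f)=f^4$ and $\F(\f)=f^3\psim$ extend to $\Sp(V)$-equivariant homogeneous polynomials,
of degree $4$ and $3$, on the space of primitive 3-forms. The form $\F(\f)$ is primitive, and
\begin{equation}\label{DQ}
DQ_\f(\beta)\vol=\beta\W\F(\f).
\end{equation}
The positive forms are open and closed in $\{Q>0\}$. Acting by diagonal symplectic maps and by
scalings, one finds, for $x_i>0$,
\begin{equation}\label{diag}
Q\Big(\sum x_i\rho_i\Big)=x_1x_2x_3x_4,\qquad
\F\Big(\sum x_i\rho_i\Big)=x_1x_2x_3x_4\sum x_i^{-1}*\rho_i .
\end{equation}

On primitive 2-forms we use the scalar product $B(\tau,\tau')\vol=-\tau\W\tau'\W\omega$, which
depends only on $\omega$. It is positive definite on the forms of type $(1,1)$ and negative definite
on the forms $\iota_X\psip$. More precisely,
\begin{equation}\label{Bform}
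*(\tau\W\omega)=-J\tau,\qquad B(\tau,\tau')=\la J\tau,\tau'\ra,\qquad
|\tau|^2=B(\tau,\tau)+|\tau\W\psip|^2 .
\end{equation}
Each of the conditions $\tau\W\psi^\pm=0$ is equivalent to $J\tau=\tau$.

A primitive 3-form $\beta$ with $\beta\W\psip=0$ can be written uniquely as
$\beta=m\psip+S_*\psip$. Here $4m=\la\beta,\psip\ra$, the endomorphism $S$ is symmetric and
anticommutes with $J$, and $S_*$ is the induced derivation of the exterior algebra.

\begin{definition}
The form $\beta$ has \emph{type $k\in\{1,2,3,4\}$} if it is the sum of $k$ of the forms
$\rho_1,\dots,\rho_4$ for some adapted basis.
\end{definition}

\begin{lemma}\label{algebra}
Let $\beta=m\psip+S_*\psip$ and $\psi_s=\psip+s\beta$.
\begin{enumerate}[i)]
\item At $s=0$, the derivatives of $Q=Q(\psi_s)$ and $\F=\F(\psi_s)$ satisfy
\[
(\log Q)'=\la\beta,\psip\ra,\quad (\log Q)''=-|\beta|^2,\quad (Q^{1/4})''\leq0,\quad
\F'=\la\beta,\psip\ra\psim-*\beta .
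\]
\item If $Q(\psi_s)=(1+s)^k$ near $s=0$ for some real $k>0$, then $k\in\{1,2,3,4\}$ and $\beta$ has
type $k$.
\item If $\beta$ has type $k$ and $s>-1$, then
\[
Q(\psi_s)=(1+s)^k,\qquad \F(\psi_s)=(1+s)^{k-1}\big(\psim+s(\psim-*\beta)\big).
\]
Every 2-form splits orthogonally as $\tau=\tau^++\tau^0+\tau^-$, with
$S_*\tau^\pm=\pm\frac12\tau^\pm$ and $S_*\tau^0=0$. Moreover, $\tau\W\psi_s=0$ if and only if
$J\tau^0=\tau^0$ and $\tau^+=(1+s)J\tau^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta^j=e^{2j-1}+ie^{2j}$. By Takagi's factorization of complex symmetric matrices, there is an
adapted basis in which
\[
\gamma:=S_*\psip=\mathrm{Re}\big(m_1\bar\zeta^1\W\zeta^2\W\zeta^3
+m_2\zeta^1\W\bar\zeta^2\W\zeta^3+m_3\zeta^1\W\zeta^2\W\bar\zeta^3\big).
\]
The diagonal torus of $\SU(3)$ changes the arguments of the $m_j\in\mathbb C$ in any way that
preserves $m_1m_2m_3$. When the $m_j$ are real, $S$ has eigenvalues $\pm m_j$ and
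\[
\gamma=(m_1+m_2+m_3)\rho_1+(m_1-m_2-m_3)\rho_2+(m_2-m_1-m_3)\rho_3+(m_3-m_1-m_2)\rho_4 .
\]
The restriction of $Q$ to $\la e^1,e^2\ra\otimes\la e^3,e^4\ra\otimes\la e^5,e^6\ra$ is an
$\mathrm{SL}(2,\R)^3$-invariant quartic, hence a multiple of Cayley's hyperdeterminant. With
$p=\sum|m_j|^2=|\gamma|^2/4$, this gives
\begin{equation}\label{cayley}
Q(z\psip+\gamma)=z^4-2pz^2+8\,\mathrm{Re}(m_1m_2m_3)\,z+p^2-4\sum_{i<j}|m_im_j|^2 .
\end{equation}

i) The first three claims follow from \eqref{cayley}. The last one is linear and
$\SU(3)$-equivariant in $\beta$. So it suffices to check it for real $m_j$, where it follows from
\eqref{diag}.

ii) Since $Q(\psi_s)$ is a polynomial of degree at most $4$, we have $k\in\{1,2,3,4\}$. Then
$m=k/4$, and \eqref{cayley} equals $(z-m+1)^k(z-m)^{4-k}$. If $k=4$, then $p=0$. If $k=2$, then
$p=\frac14$ and $\sum|m_im_j|^2=0$, so we can arrange $(m_1,m_2,m_3)=(\frac12,0,0)$. If $k=1$ or
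$k=3$, then $p=\frac3{16}$ and $\mathrm{Re}(m_1m_2m_3)=\pm\frac1{64}$, respectively. Equality then
holds in the inequality of arithmetic and geometric means, so we can arrange
$m_1=m_2=m_3=\pm\frac14$. In each case $\beta$ has type $k$.

iii) The formulas follow from \eqref{diag}. The spectrum of $S$ is $\{\pm\frac14\}$ if $k$ is odd,
$(\frac12,-\frac12,0,0,0,0)$ if $k=2$, and $\{0\}$ if $k=4$. This gives the splitting, and $J$
exchanges the eigenspaces of $\pm\frac12$. Since $\psi_s=(1+s)^{k/4}(1+s)^{S_*}\psip$, we have
$\tau\W\psi_s=0$ if and only if $(1+s)^{-S_*}\tau$ is $J$-invariant.
\end{proof}

\subsection{The flow as a polynomial equation}
Let $(M,\omega)$ be a connected symplectic 6-manifold. For a primitive 3-form $\f$, we define a
primitive 2-form $T(\f)$ by
\[
d\F(\f)=T(\f)\W\omega .
\]
By \eqref{Bform}, the flow \eqref{flow} reads $\partial_t\f=4\,dT(\f)$.

Assume that $\f$ is closed and positive. Then $d(f\psim)$ has type $(2,2)$, and
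$d\F(\f)=2f^2df\W\psim+f^2d(f\psim)$. If $\alpha$ is a 1-form and $\alpha\W\psim=\tau\W\omega$, then
$\tau\W\psip=\alpha\W\omega^2$, as one checks for $\alpha=e^1$, $\tau=e^{35}-e^{46}$. Therefore
\begin{equation}\label{Tphi}
T(\f)\W\f=\tfrac12\,d\big(Q(\f)\big)\W\omega^2 .
\end{equation}

Suppose now that $f$ is constant. Then $T(\f)=f^3\sigma$, where $\sigma$ is coclosed and of type
$(1,1)$. The form $d\sigma=\Delta\psip$ is primitive, $d\sigma\W\psip=0$, and
$\la d\sigma,\psip\ra=|\sigma|^2$. By Lemma \ref{algebra} and \eqref{Bform},
\begin{equation}\label{firstvar}
\partial_s\big|_{s=0}\,d\F(\psip+s\,d\sigma)
=d|\sigma|^2\W\psim+\big(|\sigma|^2\sigma-J\Delta\sigma\big)\W\omega .
\end{equation}
Differentiating \eqref{Tphi} along $\psip+s\,d\sigma$, we obtain
\begin{equation}\label{bianchi}
J\Delta\sigma\W\psip=\sigma\W d\sigma+\tfrac12\,d|\sigma|^2\W\omega^2 .
\end{equation}

\section{The flow starting at a special Type IIA geometry}\label{SpecialSect}

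In this section $M$ is neither assumed compact nor locally homogeneous. We write
$\psi_s=\psip+s\,d\sigma$ and $q_s=Q(\psi_s)$, where $\psip$ and $\sigma$ belong to the initial
datum. We first observe that the conditions \eqref{special} are redundant.

\begin{proposition}\label{constant}
An SHF structure with $\sigma\not\equiv0$ and $\Delta\sigma=c\,\sigma$ is special if and only if
$|\sigma|$ is constant.
\end{proposition}

\begin{proof}
By \eqref{bianchi}, $|\sigma|$ is constant if and only if $\sigma\W d\sigma=0$. In that case
$\sigma\W\psi_s=0$, and so $\sigma\W\F(\psi_s)=0$. The derivative at $s=0$ gives
$\sigma\W*d\sigma=0$. Applying $d$, we get $|d\sigma|^2=c|\sigma|^2$.
\end{proof}

Thus, for a special structure, $k=|\sigma|^2/c$ is a positive constant. As $|d\sigma|$ is constant
too, $\psi_s$ is positive on all of $M$ for small $s$. The next lemma determines the speed of any
solution that moves along this line.

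\begin{lemma}\label{line}
Let $(\omega,\f_0)$ be special, and suppose that $\f_0+s(t)\Delta\f_0$, with $s(0)=0$, solves the
flow for small $t$. Then $q_s$ is constant on $M$ for every $s$, and
$\dot s=|\f_0|^2\,\partial_sq_s/|\sigma|^2$.
\end{lemma}

\begin{proof}
The flow equation reads $\dot s\,d\sigma=|\f_0|^2dT(\psi_s)$. Hence $dT(\psi_s)=r(s)\,d\sigma$ and
$\dot s=|\f_0|^2r(s)$, where $r$ is a polynomial of degree at most $3$ with constant coefficients and
$r(0)=1$. The form $\eta_s=T(\psi_s)-r(s)\sigma$ is closed and polynomial in $s$, of degree at most
$3$. By \eqref{firstvar}, $\eta_s=O(s^2)$. Since $\sigma\W\F(\psi_s)=0$, equation \eqref{DQ} gives
\begin{equation}\label{lineq}
\partial_sq_s=B\big(\sigma,T(\psi_s)\big)=|\sigma|^2r(s)+B(\sigma,\eta_s).
\end{equation}

Suppose that $dq_s=O(s^j)$, where $1\leq j\leq4$. This holds for $j=1$. By \eqref{Tphi},
$\eta_s\W\psi_s=O(s^j)$. So the part of $\eta_s$ of type $(2,0)+(0,2)$ with respect to $\psi_s$ is
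$O(s^j)$, and $\eta_s\W\F(\psi_s)=O(s^j)$. Now
\[
d\big(\eta_s\W\F(\psi_s)\big)=-\big(r(s)B(\sigma,\eta_s)+B(\eta_s,\eta_s)\big)\vol,
\]
whence $B(\sigma,\eta_s)=O(s^j)$. Then \eqref{lineq} gives $dq_s=O(s^{j+1})$. By induction, the cubic
polynomial $B(\sigma,\eta_s)$ is $O(s^4)$, so it vanishes. The lemma now follows from \eqref{lineq}.
\end{proof}

Condition c) below is the additional hypothesis of \cite[Thm.~6.4]{Raf}, written in our notation.

\begin{theorem}\label{SharpThm}
Let $(\omega,\f_0)$ be a special Type IIA geometry on a connected 6-manifold, and let
$k=|\sigma|^2/c$. The following are equivalent:
\begin{enumerate}[a)]
\item formula \eqref{raffero} solves the source-free Type IIA flow for small $t$;
\item $k\in\{1,2,3,4\}$, and $d\sigma/c$ has type $k$ at every point;
\item $\F(\psi_s)=q_s\big(\psim-\frac{s}{1+cs}*d\sigma\big)$ for small $s$.
\end{enumerate}
In this case, \eqref{raffero} is a solution as long as $0<1+cs<\infty$, and
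$|\f(t)|^4=|\f_0|^4(1+cs)^k$.
\end{theorem}

\begin{proof}
If a) holds, Lemma \ref{line} gives $\partial_sq_s=kc(1+cs)^{k-1}$. If c) holds, then \eqref{DQ} and
$|d\sigma|^2=c|\sigma|^2$ give $\partial_sq_s=kc\,q_s/(1+cs)$. In both cases $q_s=(1+cs)^k$, and b)
follows from Lemma \ref{algebra} ii).

Conversely, assume b). By Lemma \ref{algebra} iii), $q_s=(1+cs)^k$ and c) holds whenever $1+cs>0$.
Since $d*d\sigma=c\,\sigma\W\omega$, we get $T(\psi_s)=(1+cs)^{k-1}\sigma$. This proves a) and the
last assertion.
\end{proof}

\section{A lemma on pseudo-Euclidean gradient flows}\label{LemmaSect}

We now isolate the linear algebra needed for the main theorem. Let $W$ be a finite-dimensional real
vector space with a non-degenerate scalar product $B$. The \emph{index} of $B$ is the largest
dimension of a negative definite subspace. We write a Killing field of $W$ as $X(x)=X_0+L_Xx$, with
$L_X$ skew-adjoint. For a space $\fa$ of vector fields, we put $\fa(x)=\{X(x)\mid X\in\fa\}$.

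\begin{lemma}\label{flat}
Let $q$ be a polynomial on $W$ with $q(0)>0$, and let $\Omega$ be the connected component of
$\{q>0\}$ containing $0$. Assume that
\begin{enumerate}[1)]
\item the Hessian of $q^{1/4}$ is negative semidefinite on $\Omega$;
\item $q$ is annihilated by an abelian Lie algebra $\fa$ of Killing fields, whose dimension is the
index of $B$, and $B(X_0,X_0)<0$ for every non-zero $X\in\fa$.
\end{enumerate}
Then $\Omega$ is convex, and there is a positive definite subspace $P\subseteq W$ with
$\nabla q(P)\subseteq P$.
\end{lemma}

\begin{proof}
The set of pairs of points of $\Omega$ joined by a segment in $\Omega$ is open in
$\Omega\times\Omega$. It is also closed, because on such a segment $q$ is at least the smaller of its
values at the endpoints. So $\Omega$ is convex.

The Killing fields annihilating $q$ form the Lie algebra of a real algebraic subgroup of
$\mathrm{GL}(W\oplus\R)$. This algebra contains the elliptic, hyperbolic and nilpotent parts of its
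elements. Hence a maximal abelian subalgebra $\fm\supseteq\fa$ splits accordingly as
$\fm=\fm_e\oplus\fm_h\oplus\fm_n$. For $X,Y\in\fm$, the maps $L_X,L_Y$ commute and $L_XY_0=L_YX_0$.
By 2), the space $\fm(0)^\perp$ is positive definite.

Let $U$ be the span of the vectors $L_{X_1}\cdots L_{X_j}Y_0$, with $j$ odd and $X_i,Y\in\fm$. If $R$
is a product of an even number of the maps $L$, then $B(RL_XY_0,Z_0)$ is symmetric in $X,Y$ and skew
in $Y,Z$, so it vanishes. Thus $U\subseteq\fm(0)^\perp$ is positive definite. Each $L_XL_Y$ preserves
$U$ and is self-adjoint, so it is diagonalizable on $U$ over $\R$. Consequently,
\begin{equation}\label{vanish}
L_XL_YU=0\quad\text{if $X\in\fm_n$, $Y\in\fm$, or if $X\in\fm_e$, $Y\in\fm_h$.}
\end{equation}

If $L_X$ is semisimple, the inverse of $L_X^2$ on $\im L_X$ is a polynomial in $L_X^2$. Therefore
\begin{equation}\label{image}
\fm(0)\cap\im L_X\subseteq L_XU .
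\end{equation}
If $X$ itself is semisimple, then $X_0\in\im L_X$, so $X_0=L_Xu$ with $u\in U$. For $Y$ in another
summand of $\fm$, \eqref{vanish} gives $L_XY_0=L_YX_0=0$, and then
$B(X_0,Y_0)=-B(u,L_XY_0)=0$. So $\fm_e(0)$, $\fm_h(0)$ and $\fm_n(0)$ are mutually orthogonal. For
$X\in\fm_e$ we also have $B(X_0,X_0)=-B(u,L_X^2u)\geq0$.

Let $\fb=\fm_h\oplus\fm_n$. By the previous paragraph, the projection of $\fa$ to $\fb$ still
satisfies 2). Hence $P:=\fb(0)^\perp$ is positive definite, and $U\subseteq P$. We claim that
\begin{equation}\label{claim}
L_X^2\,\fb(0)\subseteq\fb(0)\qquad\text{for }X\in\fm_h\cup\fm_n .
\end{equation}
As $L_X$ kills the values at $0$ of the other summand, we can treat $\fm_h$ and $\fm_n$ separately.

Choose $H\in\fm_h$ such that $\im L_H\supseteq\im L_Y$ for all $Y\in\fm_h$. By \eqref{image},
$\fm_h(0)\subseteq L_HU$. The space $L_HU$ is orthogonal to $\fm_n(0)$, and it is negative definite
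because $B(L_Hu,L_Hu)=-B(u,L_H^2u)$. The orthogonal complement of $\fm_h(0)$ in $L_HU$ then lies in
$P$, so it is zero. Thus $\fm_h(0)=L_HU$, which is preserved by $L_X^2$.

Next, let $X\in\fm_n$ and $w=L_X^2X_0$. By \eqref{vanish}, $L_Yw=0$ for all $Y\in\fm$. The integral
curve of $X$ through $0$ is $sX_0+\frac{s^2}2L_XX_0+\frac{s^3}6w$, and it stays in $\Omega$. Letting
$s\to\pm\infty$, we see that the open convex set $\Omega$ is invariant under translation by $\R w$. A
positive concave function on a line is constant, so the constant field $w$ annihilates $q$. It
commutes with $\fm$, so it belongs to $\fm_n$. The expression $L_XL_YZ_0$ is symmetric in $X,Y,Z$,
and polarization completes the proof of \eqref{claim}.

For $X$ as in \eqref{claim}, the space $W_1=\fb(0)+L_X\fb(0)$ is $L_X$-invariant, and
$P=L_X\fb(0)\oplus W_1^\perp$. On the Euclidean space $W_1^\perp$, the map $L_X$ is skew with real
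eigenvalues, so it is zero. Hence $L_XP\subseteq\fb(0)$. It follows that $\fb(x)\subseteq\fb(0)$ for
$x\in P$, with equality for $x$ near $0$. Since $\nabla q(x)\perp\fb(x)$, we get $\nabla q(x)\in P$ for
$x\in P$ near $0$. As $\nabla q$ is polynomial, this holds for all $x\in P$.
\end{proof}

\section{The flow starting at a locally homogeneous Type IIA geometry}\label{FlowSect}

Throughout this section, one of the following holds:
\begin{enumerate}[1)]
\item $(M,\omega,\f_0)$ is compact and locally homogeneous;
\item $M=G/K$, with $G$ unimodular and $K$ compact, and $(\omega,\f_0)$ is $G$-invariant.
\end{enumerate}
In the first case, the automorphism group $G$ of the universal cover is transitive (cf.~\cite{Sin}),
and \emph{invariant} refers to this group. In both cases the invariant forms make up a
finite-dimensional space, and \emph{every invariant 5-form is closed}. The flow is an ODE on invariant
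forms, and we denote its maximal forward solution by $\f(t)$, $t\in[0,t_*)$. For compact $M$, this is
the unique solution to \eqref{flow}. From now on, $\sigma$, $\Delta$ and all norms refer to $\f(t)$.

\begin{theorem}\label{MainThm}
There is an integer $k\in\{0,1,2,3,4\}$ for which the following hold.
\begin{enumerate}[i)]
\item If $k=0$, then $t_*=\infty$, and $\f(t)$ converges exponentially to a torsion-free flat
structure.
\item If $k\geq1$, then $t_*$, $|\f|$ and $|\sigma|$ behave as in \eqref{rates}, and
$|\Rm|\leq C|\sigma|^2$. Setting $c=|\sigma|^2/k$, as $t\to t_*$ we have
\[
|\Delta\sigma-c\,\sigma|=o(|\sigma|^3),\qquad |\sigma\W d\sigma|=o(|\sigma|^3),\qquad
|d\sigma|^2\sim c\,|\sigma|^2,
\]
and the distance from $d\sigma/c$ to the set of forms of type $k$ tends to zero.
\item If $k\geq1$, then $|\f|^{-4/k}\f$ converges to a non-zero exact invariant form $\f_\infty$. For
$k\leq3$, we have $Q(\f_\infty)=0$ and $dT(\f_\infty)=0$. For $k=4$, the form $\f_\infty$ is positive
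and defines an SHF structure with Hermitian Ricci tensor.
\item The integer $k$ depends only on the connected component of $\f_0$ in the set of primitive
positive forms $\f_0+d\tau$, with $\tau$ invariant and primitive.
\end{enumerate}
\end{theorem}

We begin by bringing the flow into the setting of Lemma \ref{flat}. Let $Z$ be the space of invariant
primitive 2-forms $\tau$ with $d\tau\W\omega=0$. Let $Z_0$ be the space of differentials of invariant
1-forms. Since invariant 5-forms are closed, $Z_0\subseteq Z$ and
$B(\tau,d\alpha)\vol=-\alpha\W d\tau\W\omega$. So $Z$ is the $B$-orthogonal complement of $Z_0$ in the
space of invariant primitive 2-forms, and $B$ is non-degenerate on $W=Z/Z_0$. For $x\in W$, we set
\[
\f_x=\f_0+dx,\qquad q(x)=Q(\f_x).
\]

\begin{proposition}\label{reduction}
We have $\nabla q(x)=[T(\f_x)]$, and $(W,B,q)$ satisfies the hypotheses of Lemma \ref{flat}. Thus
$\f(t)=\f_{x(t)}$, where $x(t)$ solves $\dot x=4\nabla q(x)$, $x(0)=0$, in a Euclidean subspace $P$.
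\end{proposition}

\begin{proof}
The form $T(\f_x)$ lies in $Z$. For $\tau\in Z$ we have
$d\tau\W\F(\f_x)=-\tau\W d\F(\f_x)=B(\tau,T(\f_x))\vol$, and \eqref{DQ} gives the gradient. For
$x\in\Omega$, the form $\f_x$ is positive and $d\tau\W\f_x=d(\tau\W\f_x)=0$. So hypothesis 1) follows
from Lemma \ref{algebra} i).

Let $n$ be the dimension of the space of invariant vector fields, and let $\fa$ be the subspace of
those $X$ for which $\iota_X\omega$ is closed. The index of $B$ on invariant primitive 2-forms is $n$,
and $\dim Z_0=n-\dim\fa$. Hence the index of $W$ is $\dim\fa$. Any $X,Y\in\fa$ commute, because
$\omega(X,Y)$ is constant.

For $X\in\fa$, the form $\iota_X\f_x$ and its differential $\mathcal L_X\f_x$ are primitive. So we can
define a vector field on $W$ by
\[
\hat X(x)=[\iota_X\f_x]=[\iota_X\f_0]+\mathcal L_Xx .
\]
It is Killing, as $\mathcal L_X\omega=0$. These fields commute, since
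$\mathcal L_X\iota_Y\f_0-\mathcal L_Y\iota_X\f_0=-d\,\iota_Y\iota_X\f_0\in Z_0$. For $x\in\Omega$, the
form $\iota_X\f_x$ has type $(2,0)+(0,2)$, while $T(\f_x)$ has type $(1,1)$. Therefore $\hat Xq=0$, and
$B(\hat X(x),\hat X(x))<0$ for $X\neq0$. This is hypothesis 2).
\end{proof}

Let $h=\log q$ on $\Omega$, let $h_j$ be its $j$-th differential, and let $\|\cdot\|$ be the Euclidean
norm of $P$. We use the new time $\theta=4\int_0^tq\,dt$, so that the flow becomes
\[
x'=\nabla h(x)=[\sigma]/f .
\]
Along the solution, $q$ increases and, by concavity, $\|x'\|$ does not. Hence $x(\theta)$ exists for
all $\theta\geq0$. We may assume that it is not stationary. In the estimates below, $\theta\geq1$ and
$C$ denotes constants independent of $\theta$. We set
\[
E_1=\|x'\|^2=|\sigma|^2/f^2,\qquad E_2=-h_2(x',x')=|d\sigma|^2/f^4,\qquad E_3=\|x''\|^2 .
\]

\begin{lemma}\label{bounds}
We have $E_1\leq2/\theta$, $E_2\leq C\theta^{-2}$, $E_3\leq C\theta^{-3}$ and $E_3'\leq C\theta^{-4}$.
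\end{lemma}

\begin{proof}
By Lemma \ref{algebra} i), $|\xi|_x^2:=-h_2(\xi,\xi)=|d\xi|^2/f^2$ and $h_1(\xi)^2\leq4|\xi|_x^2$.
Moreover, $|h_3(\xi,\xi,\eta)|\leq C|\xi|_x^2|\eta|_x$, because the third differential of $\log Q$ at
$\psip$ is a fixed trilinear form in an adapted basis. (This is self-concordance in the sense of
\cite{NN}.) Differentiating $B(x',\cdot)=h_1$, we obtain
\begin{equation}\label{evol}
\begin{gathered}
E_1'=-2E_2\leq-\tfrac12E_1^2,\qquad E_2'=-2E_3-h_3(x',x',x'),\\
E_3'=-2|x''|_x^2+2h_3(x',x',x'')\leq CE_2^2 .
\end{gathered}
\end{equation}
The first relation gives $E_1\leq2/\theta$ and $\int_{\theta/2}^\theta E_2\leq2/\theta$. The second gives
$(E_2^{-1/2})'\geq-C$. Let $\delta=E_2(\theta)^{-1/2}$. If $\delta<\theta/2$, then
$E_2\geq(C\delta)^{-2}$ on $[\theta-\delta,\theta]$, and the integral bound forces $\delta\geq\theta/C$.
So $E_2\leq C\theta^{-2}$. Then \eqref{evol} yields $E_3'\leq C\theta^{-4}$ and
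$\int_{\theta/2}^\theta E_3\leq C\theta^{-2}$, which together imply $E_3\leq C\theta^{-3}$.
\end{proof}

We shall use twice the following consequence of concavity, valid for $y,z\in\Omega\cap P$:
\begin{equation}\label{lip}
|h(y)-h(z)|\leq\max\{\|\nabla h(y)\|,\|\nabla h(z)\|\}\,\|y-z\| .
\end{equation}

\begin{lemma}\label{direction}
There are $v\in P$ and $C_0,\epsilon>0$ such that, with $k=\|v\|^2/2$,
\[
\frac{x}{\sqrt\theta}\to v,\qquad 2\sqrt\theta\,x'\to v,\qquad 2\theta E_1\to k,\qquad
q(x)=C_0\,\theta^{k/2}\big(1+O(\theta^{-\epsilon})\big).
\]
If $k=0$, then $q$ is bounded on $\Omega\cap P$.
\end{lemma}

\begin{proof}
Let $y(\theta)$ be the unique maximum point of $h(y)-\|y\|^2/4\theta$ on $\Omega\cap P$. It is
characterized by $\nabla h(y)=y/2\theta$, so it is a semi-algebraic function of $\theta$. Since
$q^{1/4}$ is concave and positive at $0$, we have $h_1(y)<4$ at the point $y$. This means that
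$\|y\|^2<8\theta$. Thus $y/\sqrt\theta$ is bounded, and it has a convergent Puiseux expansion at
infinity (see \cite{BCR}). So, for some $v\in P$ and $0<\epsilon<\frac12$,
\[
y=\sqrt\theta\,v+O(\theta^{1/2-\epsilon}),\qquad
y'-\nabla h(y)=\sqrt\theta\,\big(y/\sqrt\theta\big)'=O(\theta^{-1/2-\epsilon}).
\]
By concavity, $B(\nabla h(x)-\nabla h(y),x-y)\leq0$. Hence $\|x-y\|'\leq C\theta^{-1/2-\epsilon}$, and
$\|x-y\|=O(\theta^{1/2-\epsilon})$. This gives the first limit and, by \eqref{lip},
$h(x)-h(y)=O(\theta^{-\epsilon})$. The expansion of $q(x)$ follows by integrating
\[
h(y)'=B(y,y')/2\theta=k/2\theta+O(\theta^{-1-\epsilon}).
\]
The second limit follows from the first one, the bound $\|x''\|\leq C\theta^{-3/2}$ and Taylor's
formula. It implies the third. Finally, if $k=0$, then $h(y)$ is bounded, and
$h(z)\leq h(y)+\|z\|^2/4\theta$ for all $z\in\Omega\cap P$ and all $\theta$.
\end{proof}

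So far, $k$ is only a real number. In the next two lemmas we assume that $k>0$, and we put
\[
\lambda=|\sigma|\sim f\sqrt{k/2\theta},\qquad c=\lambda^2/k,\qquad b=d\sigma/c,\qquad u=(k/E_1)\,x' .
\]
Then $u=\sqrt\theta\,v+o(\sqrt\theta)$ and $\f_{x+su}=f(\psip+sb)$. Limits of tensors are taken in
adapted frames at a fixed point.

\begin{lemma}\label{integer}
We have $|\Rm|\leq C\lambda^2$, $|\nabla\sigma|\leq C\lambda^2$, $|b|\leq C$ and
$|\nabla b|\leq C\lambda$. Moreover, $k\in\{1,2,3,4\}$, and every limit point of $b$ as
$\theta\to\infty$ has type $k$.
\end{lemma}

\begin{proof}
Lemma \ref{bounds} gives $|d\sigma|\leq C\lambda^2$, that is, $|b|\leq C$. By \cite{BeVe}, the Ricci
tensor of an SHF structure is the sum of a term linear in $d\sigma$ and a term quadratic in $\sigma$,
and $\nabla\omega$, $\nabla\psi^\pm$ are linear in $\sigma$. The Gap Theorem of \cite{BLS} states that
every homogeneous Riemannian $n$-manifold satisfies $|\Rm|\leq C(n)|\Ric|$. Hence
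$|\Rm|\leq C\lambda^2$.

The gradient $\nabla h$ is represented by $T/Q$, which is homogeneous of degree $-1$. So
\eqref{firstvar} gives
\begin{equation}\label{accel}
x''=-f^{-3}[J\Delta\sigma].
\end{equation}
By \eqref{Bform} and \eqref{bianchi}, $|\Delta\sigma|^2=f^6E_3+|\sigma\W d\sigma|^2\leq C\lambda^6$.
Since invariant 5-forms are closed, the Weitzenb\"ock formula for an invariant form $\alpha$ gives
\[
|\nabla\alpha|^2\leq|d\alpha|^2+|d^*\alpha|^2+C|\Rm||\alpha|^2 .
\]
Taking $\alpha=\sigma$ and $\alpha=d\sigma$, we obtain the bounds on $\nabla\sigma$ and $\nabla b$.

As $b$ is bounded, there is $s_0\in(0,1)$, independent of $\theta$, such that
$Q(\psip+sb)\geq\frac12$ for $|s|\leq s_0$. For such $s$ we have $x+su\in\Omega\cap P$. Since $\F$ is a
fixed polynomial, the bounds just proved give
\begin{equation}\label{Tbound}
|T(\psip+sb)|\leq C\lambda,\qquad\text{and so}\qquad
\|\nabla h(x+su)\|\leq C\lambda/f\leq C\theta^{-1/2}.
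\end{equation}
The points $x+su$ and $x((1+s)^2\theta)$ are at distance $o(\sqrt\theta)$. By \eqref{lip} and Lemma
\ref{direction},
\begin{equation}\label{limitpoly}
Q(\psip+sb)=\frac{q(x+su)}{q(x)}\longrightarrow(1+s)^k\qquad\text{for }|s|\leq s_0 .
\end{equation}
We conclude by applying Lemma \ref{algebra} ii) to any limit point of $b$.
\end{proof}

\begin{lemma}\label{eigen}
The form $\nu=\sigma-J\Delta\sigma/c$ satisfies $|\nu|=o(\lambda)$.
\end{lemma}

\begin{proof}
We first estimate $\nu$ with respect to $B$. The polynomials in \eqref{limitpoly} converge
coefficientwise. So $h_2(u,u)\to-k$ and $h_3(u,u,u)\to2k$, that is,
\[
E_2\sim k/4\theta^2,\qquad h_3(x',x',x')\sim k/4\theta^3 .
\]
Let $N=E_3-k/8\theta^3$. Since $B(x',x'')=-E_2$, we have
\[
0\leq\|x''+x'/2\theta\|^2=E_3-E_2/\theta+E_1/4\theta^2=N+o(\theta^{-3}).
\]
The equation for $E_2'$ in \eqref{evol} gives $\int_{\theta/2}^\theta N=o(\theta^{-2})$, and
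$N'\leq C\theta^{-4}$ by Lemma \ref{bounds}. If $N(\theta)\geq\delta\theta^{-3}$ for a fixed $\delta>0$
and arbitrarily large $\theta$, then $N\geq\frac12\delta\theta^{-3}$ on an interval ending at $\theta$
of length proportional to $\theta$. This contradicts the integral estimate. Hence $N=o(\theta^{-3})$.
By \eqref{accel}, $[\nu]=(f^3/c)(x''+E_1x'/k)$, so $\|[\nu]\|=o(\lambda)$. In particular,
\begin{equation}\label{null}
B(\nu,\nu)=o(\lambda^2),\qquad B(\nu,\sigma)=o(\lambda^2).
\end{equation}

Since $B$ is indefinite, a further argument is needed. Consider the polynomial in $s$
\[
\mathcal E_s=\F(\psip+sb)-(1+s)^{k-1}\big(\psim+s(\psim-*b)\big).
\]
By Lemmas \ref{algebra} and \ref{integer}, it is divisible by $s^2$ and it tends to zero as
$\theta\to\infty$. Define $R_s$ by $R_s\W\omega=d\mathcal E_s$. As $d(\psim-*b)=\nu\W\omega$, we have
\[
T(\psip+sb)=(1+s)^{k-1}(\sigma+s\nu)+R_s .
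\]
Here $\nu/\lambda$ is bounded, and so are the coefficients of $R_s/\lambda$ by \eqref{Tbound}. Write
$b=\frac k4\psip+S_*\psip$, and let $\tau_\pm=(2S_*^2\pm S_*)\sigma$. These forms are invariant and
primitive, and $|d\tau_\pm|\leq C\lambda^2$ by Lemma \ref{integer}. Therefore
\begin{equation}\label{weak}
B(\tau_\pm,R_s)=(d\tau_\pm\W\mathcal E_s)/\vol=o(\lambda^2).
\end{equation}

Take a sequence $\theta_j\to\infty$ along which $b$, $\sigma/\lambda$, $\nu/\lambda$ and $R_s/\lambda$
converge, and denote the limits by $\bar b,\bar\sigma,\bar\nu,\bar R_s$. We split 2-forms as in Lemma
\ref{algebra} iii), applied to $\bar b$. Then $\tau_\pm/\lambda\to\bar\sigma^\pm$ and
$\bar\sigma^+=J\bar\sigma^-$. By \eqref{weak}, $\bar R_s$ is orthogonal to $\bar\sigma^+$ and to
$\bar\sigma^-$. By \eqref{Tphi}, for small $s$ the form
\[
\tau_s=\bar\sigma+s\bar\nu+(1+s)^{1-k}\bar R_s
\]
satisfies $\tau_s\W(\psip+s\bar b)=0$. Thus $J\tau_s^0=\tau_s^0$ and $\tau_s^+=(1+s)J\tau_s^-$. The terms
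of order $s$ give
\[
J\bar\nu^0=\bar\nu^0,\qquad\bar\nu^+=J\bar\nu^-+\bar\sigma^+ .
\]
Pairing $\tau_s^+=(1+s)J\tau_s^-$ with $\bar\sigma^+$ and taking the terms of order $s^2$, we get
$\la\bar\nu^-,\bar\sigma^-\ra=0$. Now \eqref{null} gives
\[
0=B(\bar\nu,\bar\nu)=|\bar\nu^0|^2+2\la\bar\nu^+,J\bar\nu^-\ra=|\bar\nu^0|^2+2|\bar\nu^-|^2 .
\]
So $\bar\nu=\bar\sigma^+$, and $0=B(\bar\nu,\bar\sigma)=|\bar\sigma^+|^2$. Hence $\bar\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
i) If $k=0$, then $q$ is bounded on $\Omega\cap P$, hence constant on every ray contained in this set.
The direction $\xi$ of such a ray has $h_2(\xi,\xi)=0$, so it lies in $P_0=\{\xi\in P\mid d\xi=0\}$.
Since $q$ is invariant under $P_0$, the solution stays in the orthogonal complement $P_1$ of $P_0$ in
$P$. The convex set $\Omega\cap P_1$ contains no ray, so it is bounded. On it, $h$ has negative definite
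Hessian and tends to $-\infty$ at the boundary. Thus $x(\theta)$ converges exponentially to the
maximum point, and $t$ is comparable to $\theta$. At that point $\sigma=0$. The limit is then
Ricci-flat and locally homogeneous, hence flat.

ii) We have $|\f|^4=16q$, $dt=d\theta/4q$ and $|\sigma|^2=\sqrt q\,E_1$. So \eqref{rates} follows by
integration from Lemma \ref{direction}. For $k=2$, the error term $O(\theta^{-\epsilon})$ ensures that
$4C_0t-\log\theta$ converges. The other claims are contained in Lemmas \ref{integer} and \ref{eigen},
because $\Delta\sigma-c\sigma=-cJ\nu$ and, by \eqref{bianchi}, $\sigma\W d\sigma=-c\,\nu\W\psip$.

iii) By Lemma \ref{direction}, $\f/\sqrt\theta\to dv$, and $|\f|^{4/k}/\sqrt\theta$ has a positive limit.
If $dv=0$, then $B(x',v)=h_1(v)=0$ for all $\theta$. This gives $B(x,v)=0$ and then $v=0$, contrary to
$k>0$. Dividing the identities $Q(\f)=q$ and $dT(\f)=q\,dx'$ by $\theta^2$ and $\theta^{3/2}$, we obtain
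\[
Q(dv)=\ell,\qquad dT(dv)=\tfrac12\,\ell\,dv,\qquad\text{where }\ell=\lim q/\theta^2 .
\]
If $k\leq3$, then $\ell=0$. If $k=4$, then $\ell>0$. In this case $dv$ is positive, being a limit of
positive forms, and its SHF structure has $\Delta\psip$ proportional to $\psip$. By \cite{PoRa}, this
is equivalent to the Ricci tensor being Hermitian.

iv) Let $x_r(\theta)$, $r\in[0,1]$, be the solutions in $W$ starting on a segment in $\Omega$. The
previous results apply to each of them. The variation $\xi=\partial_rx_r$ and the fields $\hat X(x_r)$,
$X\in\fa$, solve the linearized equation. Since $h_2\leq0$, the quantity $B(\xi-\hat X,\xi-\hat X)$ is
non-increasing in $\theta$. At $\theta=0$ it is bounded above, uniformly in $r$ and $X$, because $B$ is
negative definite on the fields $\hat X$. For given $r$ and $\theta$, choose $X$ so that $\xi-\hat X$ is
orthogonal to all these fields at $x_r(\theta)$. Their orthogonal complement is Euclidean and contains
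$\nabla h$. The Cauchy--Schwarz inequality gives
\[
\big(\partial_rh(x_r)\big)^2=B(\nabla h,\xi-\hat X)^2\leq CE_1\leq C/\theta .
\]
Thus $h(x_1(\theta))-h(x_0(\theta))\to0$, and the two solutions have the same $k$.
\end{proof}

By \cite[Cor.~2]{FPPZ}, if a locally homogeneous solution exists for all positive times, then $\omega$
has compatible almost complex structures with arbitrarily small Nijenhuis tensor. Parts ii) and iii)
of the theorem give a dichotomy that needs no assumption on $t_*$.

\begin{corollary}
As $t\to t_*$, either $|N_J|$ and $|\Rm|$ tend to zero, or $\psip(t)$ converges, without any
pull-back, to an exact form defining an SHF structure with Hermitian Ricci tensor.
\end{corollary}

\begin{remark}
All five values of $k$ occur on compact manifolds. For $k\geq1$, see the examples in
\cite[Prop.~4.10]{Raf}. A non-stationary example with $k=0$ is given in Remark \ref{torus}.
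\end{remark}

\section{Examples from spacelike surfaces}\label{ExSect}

The construction in this section is a six-dimensional analogue of the description of
$\mathrm G_2$-structures by spacelike submanifolds of $\R^{3,3}$ due to Baraglia \cite{Bar}. Ball
\cite{Bal} used maximal submanifolds of a pseudo-hyperbolic space in a similar way to produce
extremally Ricci-pinched closed $\mathrm G_2$-structures.

Let $\omega_1=e^{34}+e^{56}$ be the standard symplectic form on $\R^4$. We identify $\R^{2,3}$ with the
space of constant 2-forms $\xi$ with $\xi\W\omega_1=0$, where $\xi\W\xi'=(\xi,\xi')\,\omega_1^2$. The group
$\Sp(4,\R)$ acts on it through $\mathrm{SO}_0(2,3)$. Let $u:\Sigma\to\R^{2,3}$ be a spacelike immersion
of a connected surface with an area form $\mu$, and regard $u$ as a 2-form on $\Sigma\times\R^4$. We set
\[
\omega=\mu+\omega_1,\qquad\f=du .
\]
Up to order, every orthonormal spacelike pair is $\Sp(4,\R)$-equivalent to
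$(e^{35}-e^{46},-e^{36}-e^{45})$. Comparing with an adapted basis, we see that $(\omega,\f)$ is a Type IIA
geometry for one of the two signs of $\mu$, which we choose. If $\varrho\mu$ is the area form induced by
$u$, then $Q(\f)=\varrho^2$ and $\F(\f)=\varrho*_\Sigma du$. So, when $\varrho$ is constant,
\begin{equation}\label{mcf}
T(\f)=\varrho^2H,
\end{equation}
where $H=\mathrm{tr}\,\nabla du$ is the mean curvature vector of $u$.

We first show that the equivalent conditions of Theorem \ref{SharpThm} can fail. Let
$t_1,t_2,n_1,n_2,n_3$ be an orthonormal basis of $\R^{2,3}$, with $t_1,t_2$ spacelike.

\begin{proposition}\label{counter}
There is a special locally homogeneous Type IIA geometry on a compact solvmanifold, with
$|\sigma|^2/c=7/2$, whose flow is not of the form $\f_0+s(t)\Delta\f_0$ on any interval $[0,\varepsilon)$.
\end{proposition}

\begin{proof}
On $\Sigma=\R^2$ with $\mu=\pm dp_1\W dp_2$, consider
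\[
u=r_1N_1+r_2N_2+p_1n_3,\qquad N_i=\cosh(p_i)\,n_i+\sinh(p_i)\,t_i,\qquad r_1>1,\ r_2>0 .
\]
The boosts in the planes $\la n_i,t_i\ra$ come from a diagonal subgroup of $\Sp(4,\R)$. So the structure
is left-invariant on $\R^2\ltimes\R^4\cong\mathrm E(1,1)\times\mathrm E(1,1)$, which has lattices. The
induced metric is $(r_1^2-1)dp_1^2+r_2^2dp_2^2$. By \eqref{mcf},
\[
Q=(r_1^2-1)r_2^2,\qquad T=r_1r_2^2N_1+(r_1^2-1)r_2N_2,
\]
and the flow is $\dot r_1=4r_1r_2^2$, $\dot r_2=4(r_1^2-1)r_2$.

Start at $(r_1,r_2)=(\sqrt3,1)$. At $t=0$ we compute $\dot Q=28Q$ and $\dot T=20T$. By \eqref{firstvar},
$\Delta\sigma=c\sigma$ with $(|\sigma|^2-c)/|\sigma|^2=5/7$. By Proposition \ref{constant}, the structure is
special. The initial tangent line is $(\sqrt3(1+s),1+2s)$. For small $s$, the flow is tangent to it at
the point of parameter $s$ if and only if $2(1+s)(1+2s)=3(1+s)^2-1$, that is, $s=0$.
\end{proof}

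\begin{remark}\label{torus}
A solution may also stay on the line while \eqref{raffero} fails. The surface
$u=p_1t_1+p_2t_2+r(\cos(p_1)\,n_1+\sin(p_1)\,n_2)$, with $0<r<1$, gives a locally homogeneous structure on
the 6-torus (cf.~\cite[Sect.~9.3]{FPPZ}). Here $Q=1-r^2$ and $\dot r=-4r$. The solution is special at all
times, with $|\sigma|^2/c=2r^2/(1+r^2)$, and it converges to a flat structure.
\end{remark}

We conclude with the answer to Raffero's question.

\begin{theorem}\label{CompactThm}
There are compact 6-manifolds, fibred by 4-tori over a surface of genus at least $2$, with an SHF
structure $(\omega,\psip)$ that has Hermitian Ricci tensor and is not locally homogeneous. These
structures are special, with $c=2$ and $|\sigma|^2=8$, and the flow starting at $\psip$ is
$\f(t)=(1-16t)^{-1/2}\psip$.
\end{theorem}

\begin{proof}
By Audibert \cite{Aud}, there are a closed oriented surface $\Sigma$ of genus at least $2$ and a maximal
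representation $\rho:\pi_1\Sigma\to\Sp(4,\Z)$ with Zariski-dense image in $\Sp(4,\R)$. Collier, Tholozan
and Toulisse \cite{CTT} proved that every maximal representation into $\mathrm{SO}_0(2,3)$ admits an
equivariant spacelike embedding, with zero mean curvature, of the universal cover $\tilde\Sigma$ into the
space $\mathbb H^{2,2}$ of negative lines in $\R^{2,3}$. We lift this embedding to a map $u$ into the
quadric $\{(\xi,\xi)=-1\}$. Replacing $\Sigma$ by a double cover if necessary, we may assume that $u$ is
equivariant. The image of $\rho$ remains Zariski dense.

Let $\mu$ be the induced area form, so that $\varrho=1$ and $\psip=du$. The structure descends to the
compact manifold $M=(\tilde\Sigma\times\R^4)/(\pi_1\Sigma\ltimes\Z^4)$. Since $u$ has zero mean curvature in
the quadric, $H=2u$. By \eqref{mcf}, $\sigma=2u$, so
\[
d\sigma=2\psip,\qquad\Delta\sigma=2\sigma,\qquad|\sigma|^2=8 .
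\]
The Ricci tensor is therefore Hermitian \cite{PoRa}. The structure is special by Proposition
\ref{constant}, and Theorem \ref{SharpThm} with $k=4$ gives the solution (see also \cite[Thm.~6.1]{Raf}).

Suppose that the structure is locally homogeneous. Then the automorphism group $G$ of
$\tilde\Sigma\times\R^4$ is transitive. It preserves $\ker\sigma=T\tilde\Sigma$ and its orthogonal complement,
so each element of $G$ has the form $(p,z)\mapsto(\alpha(p),\beta(z))$. The map $\beta$ is an isometry
between two constant metrics on $\R^4$, hence it is affine. Its linear part $L$ lies in $\Sp(4,\R)$ and
satisfies $L^*u(\alpha(p))=u(p)$. These linear parts form a Lie subgroup $G'\subseteq\Sp(4,\R)$ that
preserves the surface $u(\tilde\Sigma)$ and acts transitively on it. The Lie algebra of $G'$ is non-zero
and is normalized by the Zariski-dense group $\rho(\pi_1\Sigma)$. As $\mathfrak{sp}(4,\R)$ is simple,
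$G'=\Sp(4,\R)$. This is impossible, because $\Sp(4,\R)$ is transitive on the four-dimensional quadric.
\end{proof}

\end{document}
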